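# Kernel estimators for decompounding: asymptotic normality without smoothness and minimax rates

Claude

*Autonomous unpublished manuscript*

We estimate the jump density $f$ of a discretely observed compound Poisson process at a point. For every $f$, the kernel estimator of van Es, Gugushvili and Spreij is shown to be asymptotically normal almost everywhere on the set where the observations have positive density. We also settle their question whether this estimator is minimax: at a nonzero point it is so if and only if the intensity is at most $\log 2$. A corrected estimator satisfies a Berry–Esseen bound for every intensity, density and point, and attains the minimax rate over local Hölder classes. If only the $L^p$ norm of $f$ is controlled away from the point, the minimax mean squared error has order $n^{-2\beta/(2\beta+\max(1,2/p))}$.

*Keywords:* asymptotic normality; Berry–Esseen bound; decompounding; kernel estimation; minimax rate

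## 1. Introduction

Let $Y_1,Y_2,\ldots$ be independent random variables with density $f$, let $S_j=Y_1+\cdots+Y_j$, and let $N$ be an independent Poisson variable with known mean $\lambda>0$. Decompounding is the recovery of $f$ from independent copies of $S_N$, which are the unit increments of a compound Poisson process. As in van Es, Gugushvili and Spreij [12], sampling continues until $n$ nonzero values $Z_1,\ldots,Z_n$ have been collected. The number of zeros carries no information on $f$.

Write $c=e^\lambda-1$ and $q_j=\lambda^j/(c\,j!)$, and let $\phi_u$ denote the Fourier transform of a function or measure $u$. The density $g$ of $Z_1$ satisfies

$$g=\sum_{j\ge1}q_jf^{*j},\qquad \Psi:=1+c\phi_g=e^{\lambda\phi_f}.$$

Let $\phi_{\rm emp}$ be the empirical characteristic function of the $Z_j$. For a kernel $w$ and a bandwidth $h$, put $w_h=h^{-1}w(\cdot/h)$ and $\Phi_n(t)=1+c\phi_{\rm emp}(t)\phi_w(ht)$. The *plug-in estimator* $\hat f_{nh}(x)$ of [12] is the truncation to $[-M_n,M_n]$ of

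$$f_{nh}(x)=\frac1{2\pi\lambda}\int_{-1/h}^{1/h}e^{-itx}\operatorname{Log}\Phi_n(t)\,dt.$$

Here Log is the continuous logarithm that is real at $t=0$, and $f_{nh}=0$ if $\Phi_n$ has a zero. In [12] this estimator is proved asymptotically normal when $f$ has global Hölder and Nikol'ski smoothness $\beta$, the function $|t|^\beta\phi_f$ and the derivatives of $f$ are integrable, and $nh^{1+4\beta}\to0$. Whether it is minimax is left open there.

Estimation of the jump distribution function goes back to Buchmann and Grübel [2]; Nickl and Reiß [9] proved a Donsker theorem for more general Lévy measures. For the density, Duval and Kappus [5] give adaptive $L^2$ bounds. Coca [4] attains minimax $L^p$ rates over global Besov balls, under a logarithmic moment condition when $p\ge2$.

Pointwise risk under local smoothness was studied by Belomestny [1] and Kappus [6], and the latter is closest to our minimax theorem. For compound Poisson processes with finite second moment, her bounds give the squared rate $n^{-2\beta/(2\beta+1)}$ under integrability conditions on the derivatives of the characteristic exponent, and $n^{-2\beta/(2\beta+2)}$ without them. She refers to her thesis for lower bounds. We obtain these two rates as the ends of a continuum, with matching lower bounds and no moment assumption.

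Our first result removes the smoothness assumptions from the limit theorem of [12]. The second shows that for $\lambda>\log2$ the continuous logarithm destroys uniform consistency. This leads us to an estimator that takes no logarithm.

Let $\|\cdot\|_h$ be the norm of $L^2(\rho_h)$, where $\rho_h(dt)=h\,dt/\{\pi(1+h^2t^2)\}$, and put $\Psi_n=1+c\phi_{\rm emp}$. Choose a probability measure $\tilde F$ such that

$$\|e^{\lambda\phi_{\tilde F}}-\Psi_n\|_h\le\inf_H\|e^{\lambda\phi_H}-\Psi_n\|_h+n^{-1/2},\tag{1.1}$$

the infimum being over all probability measures. The criterion is weakly continuous in $H$, so a measurable choice is the first suitable member of a fixed weakly dense sequence. For a kernel $v$, the *corrected estimator* is

$$\check f_{nh}(x)=\frac1{2\pi}\int e^{-itx}\phi_v(ht)\Big\{\phi_{\tilde F}(t)+\frac{\Psi_n(t)e^{-\lambda\phi_{\tilde F}(t)}-1}{\lambda}\Big\}dt.\tag{1.2}$$

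Minimum distance fitting of Lévy laws was studied by Neumann and Reiß [8]. The correction is a Newton step of Le Cam's type, and smoothing after the inversion is also used in [4, 5]. What makes (1.2) work without tail conditions is a global stability inequality, Lemma 4.3.

Section 2 treats the plug-in estimator and Section 3 the corrected one. Section 4 contains the proofs.

## 2. Asymptotic properties of the plug-in estimator

Let $\beta>0$ and, following Tsybakov [11], let $l$ be the largest integer strictly below $\beta$.

**Definition 2.1.** *For an open interval $U$, the class $\mathcal H_U(\beta,L)$ consists of the densities with $|f^{(l)}(y)-f^{(l)}(y')|\le L|y-y'|^{\beta-l}$ for $y,y'\in U$. We omit $U$ when $U=\mathbb R$. The class $\mathcal N(\beta,L')$ consists of the densities with $\|f^{(l)}(\cdot+t)-f^{(l)}\|_2\le L'|t|^{\beta-l}$ for all $t$.*

**Definition 2.2.** *A kernel $w$ has order $\beta$ if $\int|u|^\beta|w(u)|du<\infty$ and $\int u^jw(u)du=0$ for $1\le j\le l$.*

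**Condition W.** *The function $\phi_w$ is real, even, twice continuously differentiable and supported on $[-1,1]$, and $\phi_w(0)=1$.*

**Condition H.** *The bandwidth satisfies $h\to0$ and $nh\to\infty$.*

**Condition M.** *The truncation level is $M_n=n^\alpha$ for some $\alpha>0$.*

Condition W asks for one more derivative of $\phi_w$ than [12]. The kernel used in the simulations there satisfies it.

**Theorem 2.1.** *Assume Conditions W, H and M, and let $f$ be any density. For almost every $x$ with $g(x)>0$,*

$$\operatorname{Var}[\hat f_{nh}(x)]\sim\frac1{nh}\frac{c^2}{\lambda^2}g(x)\int w^2,\qquad\frac{\hat f_{nh}(x)-\mathrm E[\hat f_{nh}(x)]}{\sqrt{\operatorname{Var}[\hat f_{nh}(x)]}}\xrightarrow{\mathcal D}N(0,1).$$

*If $f\in L^2$, this holds at every continuity point of $f$ with $g(x)>0$. If $f\in\mathcal H(\beta,L)$, $w$ has order $\beta$ and $nh^{2\beta+1}\to0$, then $\mathrm E[\hat f_{nh}(x)]$ may be replaced by $f(x)$.*

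Thus Proposition 2.2 and Theorem 2.2 of [12] need neither smoothness nor the restriction $nh^{1+4\beta}\to0$. Their Theorem 2.1 needs only the Hölder part of their assumptions on $f$.

We turn to the minimax question. Put $\Sigma=\mathcal H(\beta,L)\cap\mathcal N(\beta,L')$.

**Theorem 2.2.** *Assume Conditions W, H and M, and let $0\le\phi_w\le1$.*

1. *Let $w$ have order $\beta$ and $h\asymp n^{-1/(2\beta+1)}$. If $\lambda\le\log2$ or $x=0$, then*
$$\sup_{f\in\Sigma}\mathrm E[(\hat f_{nh}(x)-f(x))^2]=O(n^{-2\beta/(2\beta+1)}),$$
*and this is the order of the minimax risk. For arbitrary $\lambda$ and $x$, the upper bound holds on every tight subset of $\Sigma$.*
2. *If $\lambda>\log2$ and $x\ne0$, then $\sup_{f\in\Sigma}P(|\hat f_{nh}(x)|=M_n)\to1$. In particular, the maximal risk tends to infinity.*

The lower bound in part 1 and the counterexample in part 2 use Schwartz densities. The answer is therefore unchanged if $\Sigma$ is restricted by the integrability assumptions of [12].

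## 3. Asymptotic properties of the corrected estimator

**Condition V.** *The kernel $v$ is twice continuously differentiable and supported on $[-1,1]$, and $\int v=1$.*

This condition is assumed throughout the section. The signed measure $\mu=\delta_0+\sum_{j\ge1}(-\lambda)^jf^{*j}/j!$ has Fourier transform $1/\Psi$. Put

$$K_h=\frac c\lambda\,v_h*\mu,\qquad \sigma_h^2=\operatorname{Var}[K_h(x-Z_1)],\qquad s_n=h\sigma_h\sqrt n.$$

Let $\tilde K_h$ be defined like $K_h$ with $\tilde F$ in place of $f$. Let $\hat\sigma_h^2$ be the empirical variance, with divisor $n$, of the values $\tilde K_h(x-Z_j)$.

In the next three statements $f$, $x$, $n$ and $h$ are arbitrary. The constants depend only on $\lambda$, $v$ and the indicated index.

**Proposition 3.1.** *We have*

$$|\mathrm E[\check f_{nh}(x)]-f*v_h(x)|\le\frac C{nh},\qquad\Big|\sqrt{\operatorname{Var}[\check f_{nh}(x)]}-\frac{\sigma_h}{\sqrt n}\Big|\le\frac C{nh}.$$

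**Proposition 3.2.** *For every $k\ge1$,*

$$C_k^{-1}\operatorname{Var}[v_h(x-S_k)]\le\sigma_h^2\le\frac C{h^2}\sum_{j\ge1}\frac{(2\lambda)^j}{j!}P(|S_j-x|\le h).\tag{3.1}$$

*As $h\to0$, we have $h\sigma_h^2\to c^2\lambda^{-2}g(x)\int v^2$ for almost every $x$. If $f\in L^2$, this holds at every continuity point of $f$.*

*Remark 3.1.* Here $L^2$ cannot be replaced by any $L^p$ with $p<2$. Take the arcsine density on $(-1,2)$, which is analytic at $x=1$. By symmetry $f*f(1)=\int f^2=\infty$, so $f*f(y)\to\infty$ as $y\to1$ by Fatou's lemma. Since $\operatorname{Var}[v_h(1-S_2)]\ge P(|S_2-1|>h)\,\mathrm E[v_h^2(1-S_2)]$, the bound (3.1) gives $h\sigma_h^2\to\infty$.

**Theorem 3.1.** *Let $\xi$ be standard normal. If $s_n>0$, then*

$$\sup_z\Big|P\Big(\frac{\check f_{nh}(x)-f*v_h(x)}{\sigma_h/\sqrt n}\le z\Big)-P(\xi\le z)\Big|\le\frac C{s_n},\qquad \mathrm E\Big|\frac{\hat\sigma_h}{\sigma_h}-1\Big|\le\frac C{s_n}.$$

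By (3.1), $s_n\to\infty$ whenever $nh^2\operatorname{Var}[v_h(x-Y_1)]\to\infty$. This is the usual condition for asymptotic normality of a kernel estimator computed from the jumps themselves.

From now on, $U$ is a bounded open interval containing $x$.

**Corollary 3.1.** *Assume Condition H. If $f$ is continuous and positive at $x$, both bounds in Theorem 3.1 are $O((nh)^{-1/2})$. If $v$ has order $\beta$ and $nh^{2\beta+1}\to0$, then for every $\varepsilon>0$,*

$$\sqrt n\,(\check f_{nh}(x)-f(x))/\hat\sigma_h\xrightarrow{\mathcal D}N(0,1)$$

*uniformly over all $f\in\mathcal H_U(\beta,L)$ with $f(x)\ge\varepsilon$.*

The resulting confidence intervals require nothing of $f$ outside $U$. The best attainable accuracy does depend on $f$ outside $U$, because several jumps from a region where $f$ is large can add up to $x$.

**Condition G.** *The set $G$ is open and disjoint from $U$. For some $k\ge2$, the point $x$ is a sum of $k$ points of $G$, but not a limit of sums of fewer than $k$ points of $G$.*

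For $1\le p\le\infty$ and $Q\ge1$, define

$$\mathcal F=\{f\in\mathcal H_U(\beta,L):\ \|f\|_p\le Q,\ f\le Q\text{ a.e. outside }G\cup U\}.$$

**Theorem 3.2.** *Assume Condition G and put $\gamma=\max\{1,\,2-k(1-1/p)\}$. For every $\lambda>0$,*

$$\inf_{\bar f_n}\sup_{f\in\mathcal F}\mathrm E[(\bar f_n-f(x))^2]\asymp n^{-2\beta/(2\beta+\gamma)},$$

*where the infimum is over all estimators. This order is attained by $\check f_{nh}(x)$ when $v$ has order $\beta$ and $h=n^{-1/(2\beta+\gamma)}$.*

For $G=\mathbb R\setminus\overline U$ the last constraint in $\mathcal F$ is void, $k=2$ and $\gamma=\max(1,2/p)$. The rate of direct density estimation is then available exactly when $p\ge2$. The case $p=1$ imposes local smoothness alone and gives $n^{-2\beta/(2\beta+2)}$. Larger values of $k$ arise, for example, for $G=(0,a)$ and $(k-1)a<x<ka$.

We do not treat unknown $\lambda$, data-dependent bandwidths or the computational cost of (1.1).

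## 4. Proofs

We write $\log$ for the principal logarithm and put $\omega(u)=(1+u^2)^{-1}$. The constant $C$ may change from line to line. We repeatedly use

$$e^{-\lambda}\le|\Psi|\le e^\lambda,\qquad|\mu-\delta_0|\le cg,\qquad\sup_t\mathrm E|\phi_{\rm emp}(t)-\phi_g(t)|^4\le Cn^{-2}.$$

A density in $\mathcal H_U(\beta,L)$ stays within a constant of its Taylor polynomial at $x$. That polynomial therefore has bounded $L^1(U)$ norm, and hence bounded coefficients. So the class is uniformly bounded on $U$ and equicontinuous at $x$. Likewise, $\mathcal H(\beta,L)$ is uniformly bounded on $\mathbb R$.

**Lemma 4.1.** *Let $\Gamma\ge0$ be integrable, and let the real functions $u$ and $k_h$ satisfy $|u|\le C\omega$ and $|k_h-u_h|\le C(1+\Gamma*\omega_h)$. For almost every $x$, as $h\to0$,*

$$\Gamma*\omega_h(x)=O(1),\qquad h\operatorname{Var}[k_h(x-Z_1)]\to g(x)\int u^2.$$

*If $f,\Gamma\in L^2$, this holds at every continuity point of $f$ near which $\Gamma$ is bounded.*

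**Proof.** Let $x$ be a Lebesgue point of $g$ at which $\omega_h*(\Gamma+\Gamma*g)(x)$ stays bounded. Almost every point is of this kind (Stein [10], Chapter III). So are the points in the last assertion: there $\Gamma*g$ is bounded, and the $f^{*j}$, $j\ge2$, are continuous and bounded by $\|f\|_2^2$.

At such a point, $h\mathrm E[u_h^2(x-Z_1)]\to g(x)\int u^2$ and $\mathrm E[k_h(x-Z_1)]=O(1)$. Put $\Gamma_T=(\Gamma-T)_+$. The Cauchy–Schwarz inequality and $\omega_h\le1/h$ give

$$h(\Gamma*\omega_h)^2\le2\pi^2T^2h+2\|\Gamma_T\|_1\,\Gamma*\omega_h.$$

Evaluate this at $x-Z_1$ and take expectations. Letting $h\to0$ and then $T\to\infty$ shows that $h\mathrm E[(k_h-u_h)^2(x-Z_1)]\to0$. □

**Proof of Theorem 2.1.** Let $g_{nh}=n^{-1}\sum_jw_h(\cdot-Z_j)$ and $\Psi_h(t)=1+c\phi_g(t)\phi_w(ht)$. We have $\|g*w_h-g\|_1\to0$ and, for every $T$,

$$\mathrm E\|g_{nh}-g*w_h\|_1\le\Big(\frac{2T\|w\|_2^2}{nh}\Big)^{1/2}+2\int_{|y|>T}g*|w_h|.\tag{4.1}$$

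Hence $\mathrm E\|g_{nh}-g\|_1\to0$. Changing one observation changes this norm by at most $2\|w\|_1/n$. By the bounded differences inequality [7], the event $E_n=\{c\|g_{nh}-g\|_1\le e^{-\lambda}/8\}$ satisfies $P(E_n^c)\le e^{-n/C}$ for large $n$.

For large $n$ we also have $|\Psi_h-\Psi|\le e^{-\lambda}/8$. Therefore $\operatorname{Log}\Psi_h=\lambda\phi_f+\log(\Psi_h/\Psi)$. This function tends to zero at infinity, so it vanishes for $|t|\ge1/h$. On $E_n$ we have $\operatorname{Log}\Phi_n=\operatorname{Log}\Psi_h+\log(1+z)$, where $z=(\Phi_n-\Psi_h)/\Psi_h$ and $|z|\le1/2$. Expanding the last logarithm gives, on $E_n$,

$$f_{nh}(x)=a_n+\Lambda_n+R_n,\qquad \mathrm E[R_n^21_{E_n}]\le C(nh)^{-2},$$

where

$$a_n=\frac1{2\pi\lambda}\int e^{-itx}\operatorname{Log}\Psi_h(t)\,dt,\qquad\Lambda_n=\frac c{\lambda n}\sum_j\{k_h(x-Z_j)-\mathrm E[k_h(x-Z_j)]\},$$

and $k_h$ is the inverse Fourier transform of $\phi_w(h\cdot)/\Psi_h$.

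We control $k_h$ by the splitting familiar from the Wiener–Lévy theorem. Since $|w|\le C\omega$ and $\omega*\omega\le2\pi\omega$, there is $C_0\ge\|w\|_1$ with $|w^{*j}|\le C_0^j\omega$ for all $j$. Write $g=g_1+g_2$, where $g_1$ is a Fejér mean of $g$, $\phi_{g_1}$ vanishes outside $[-T,T]$, and $cC_0\|g_2\|_1\le1/2$. Put

$$\Gamma=\sum_{j\ge1}(cC_0)^j|g_2|^{*j}\in L^1,\qquad\Xi=c\phi_{g_2}\phi_w(h\cdot).$$

Then $|\Xi|\le1/2$. For $|t|>T$ we have $\Psi_h=1+\Xi$ and $\operatorname{Log}\Psi_h=\log(1+\Xi)$, since both logarithms are continuous and vanish at infinity. Up to uniformly bounded functions supported on $[-T,T]$, it follows that

$$\frac{\phi_w(h\cdot)}{\Psi_h}=\phi_w(h\cdot)\sum_{j\ge0}(-\Xi)^j,\qquad\operatorname{Log}\Psi_h=-\sum_{j\ge1}\frac{(-\Xi)^j}j.$$

Termwise inversion yields $|k_h-w_h|\le C(1+\Gamma*\omega_h)$ and $|a_n|\le C(1+\Gamma*\omega_h(x))$. If $f\in L^2$ is continuous at $x$, then so is $g_2$. In that case $\Gamma-cC_0|g_2|$ is bounded, so $\Gamma$ is in $L^2$ and bounded near $x$.

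At all the points claimed, Lemma 4.1 now gives $a_n=O(1)$ and $nh\operatorname{Var}[\Lambda_n]\to c^2\lambda^{-2}g(x)\int w^2$. As $|k_h|\le C/h$, Lyapunov's theorem shows that $\sqrt{nh}\,\Lambda_n$ is asymptotically normal. Its squares are uniformly integrable because the second moments converge.

The variable $\xi_n=\sqrt{nh}(f_{nh}(x)-a_n)1_{E_n}$ differs from $\sqrt{nh}\,\Lambda_n$ by $o(1)$ in $L^2$. For large $n$, truncation acts on $E_n$ only if $|\xi_n|>\sqrt{nh}M_n/2$, and it changes $\xi_n$ by at most $|\xi_n|$. Off $E_n$ we have $|\hat f_{nh}(x)-a_n|\le2M_n$. Thus

$$\sqrt{nh}\,(\hat f_{nh}(x)-a_n-\Lambda_n)\to0\quad\text{in }L^2,$$

which proves the first two assertions.

Finally, let $f\in\mathcal H(\beta,L)$. Then $g\in\mathcal H(\beta,L)$, since $g$ is the convolution of $f$ with a probability measure. The function $d=c\mu*(g*w_h-g)$ satisfies $\|d\|_\infty\le Ch^\beta$, $\|d\|_1\to0$ and $\Psi_h/\Psi=1+\phi_d$. So $\operatorname{Log}\Psi_h$ is the Fourier transform of the continuous integrable function $\lambda f-\sum_{j\ge1}(-d)^{*j}/j$. Hence $|a_n-f(x)|\le C\|d\|_\infty=o((nh)^{-1/2})$. □

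**Lemma 4.2.** *Let $f_0$ be a density and $f_1=f_0+\psi$, where $\int\psi=0$ and $|\psi|\le f_0$. Let $g_0,g_1$ be the corresponding densities of $Z_1$. For every $k\ge1$,*

$$\chi^2(g_1,g_0)\le C_k\int\psi^2/f_0^{*k}.$$

*If the integral is $O(1/n)$, every estimator of $f(x)$ has mean squared error at least $\psi(x)^2/C$ at $f_0$ or at $f_1$.*

**Proof.** Telescoping and $f_1\le2f_0$ give $|f_1^{*j}-f_0^{*j}|\le2^j|\psi|*f_0^{*(j-1)}$. Also $g_0\ge\sum_{j\ge1}q_{j+k-1}f_0^{*k}*f_0^{*(j-1)}$. Applying the Cauchy–Schwarz inequality first to the sum and then to each convolution, we obtain

$$\int\frac{(g_1-g_0)^2}{g_0}\le\sum_{j\ge1}\frac{4^jq_j^2}{q_{j+k-1}}\int\frac{(|\psi|*f_0^{*(j-1)})^2}{f_0^{*k}*f_0^{*(j-1)}}\le\sum_{j\ge1}\frac{4^jq_j^2}{q_{j+k-1}}\int\frac{\psi^2}{f_0^{*k}}.$$

The series converges. If the integral is $O(1/n)$, the $\chi^2$ divergence of the $n$-fold products is bounded, and Le Cam's two-point bound applies ([11], Theorem 2.2). □

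We will apply the lemma to

$$\psi(y)=\eta h^\beta\psi_1((y-x)/h).\tag{4.2}$$

Here $\psi_1$ is smooth and supported on $[-1/2,1/2]$, with $\int\psi_1=0$ and $\psi_1(0)=1$. For a small fixed $\eta>0$, the Hölder and Nikol'ski constants of $\psi$ are as small as desired, uniformly in $h\le1$.

**Proof of Theorem 2.2.** We first show that for $n\ge5$ the function $\Phi_n$ almost surely has no zero. The sum of $m\ge5$ independent uniformly distributed unit vectors has a bounded density in the plane. Indeed, its characteristic function is the $m$th power of the Bessel function $J_0$, which is integrable.

Since the $Z_j$ have a density, it suffices to prove the claim when they are uniform on an arbitrary interval $[-T,T]$. Zeros then lie in the compact set where $|t|\ge\pi/(2T)$ and $c\phi_w(ht)\ge1$. On this set the angles $tZ_j$ modulo $2\pi$ have a uniformly bounded joint density, so $P(|\Phi_n(t)|\le\varepsilon)\le C\varepsilon^2$. The function $\Phi_n$ has a nonrandom Lipschitz bound. A union bound over $O(1/\varepsilon)$ points proves the claim on letting $\varepsilon\to0$.

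*Part 1.* For the lower bound, take for $f_0$ a normal density with large variance, and apply Lemma 4.2 with $k=1$ to (4.2). The integral there is $O(h^{2\beta+1})=O(1/n)$.

For the upper bound, note that $f\in\Sigma$ implies $g\in\Sigma$. Put $\varepsilon_n^2=h^{2\beta}+(nh)^{-1}$. The standard bias and variance bounds ([11], Section 1.2), Plancherel's identity and the fourth moment bound for $\phi_{\rm emp}$ give, uniformly over $\Sigma$,

$$\sup_y\mathrm E[(g_{nh}(y)-g(y))^2]\le C\varepsilon_n^2,\qquad\mathrm E\|g_{nh}-g\|_2^4\le C\varepsilon_n^4.$$

Redefine $\operatorname{Log}\Phi_n$ as zero outside $[-1/h,1/h]$, and put $r=\operatorname{Log}\Phi_n-\lambda\phi_f-(\Phi_n-\Psi)/\Psi$. Outside this interval $r=O(|\phi_f|^2)$, so $r$ is integrable. Fourier inversion of the continuous integrable function $\lambda f+c\mu*(g_{nh}-g)$ gives

$$f_{nh}(x)-f(x)=\frac c\lambda\,\mu*(g_{nh}-g)(x)+\frac1{2\pi\lambda}\int e^{-itx}r(t)\,dt.\tag{4.3}$$

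The first term has second moment at most $C\varepsilon_n^2$. For large $n$, truncation can only reduce the error. It remains to bound the last integral.

Let $B=\{t:|\Phi_n-\Psi|>e^{-\lambda}/4\}$. Its Lebesgue measure is at most $C\|g_{nh}-g\|_2^2$, and

$$|\operatorname{Re}r|\le C|\Phi_n-\Psi|^2\ \text{ off }B,\qquad|\operatorname{Re}r|\le C+\log^+(1/|\Phi_n|)\ \text{ on }B.$$

If $x=0$, only $\operatorname{Re}r$ contributes to (4.3). If $\lambda\le\log2$, then $c\le1$ and $\operatorname{Re}\Phi_n\ge0$. In that case $\operatorname{Log}\Phi_n-\lambda\phi_f=\log(\Phi_n/\Psi)$, so the same bounds hold for $\operatorname{Im}r$. In both cases the integral in (4.3) is bounded in absolute value by

$$C\|g_{nh}-g\|_2^2\log n+C\int_{-1/h}^{1/h}\log^+(n^{-9}/|\Phi_n(t)|)\,dt.\tag{4.4}$$

Let $0<\varepsilon\le1$. The event $|\Phi_n(t)|\le\varepsilon/n$ requires $c\phi_w(ht)\ge1/2$. Given $Z_2,\ldots,Z_n$, it therefore confines $e^{itZ_1}$ to an arc of length at most $C\varepsilon$. Majorizing the indicator of this arc by Fejér kernels gives

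$$P(|\Phi_n(t)|\le\varepsilon/n)\le C\varepsilon\sum_{|j|\le1/\varepsilon}|\phi_g(jt)|.$$

For $j\ne0$ we have $\int|\phi_g(jt)|^2dt\le C/|j|$. The integral of the last probability over $[-1/h,1/h]$ is thus at most $C\varepsilon^{1/2}/h$. By the Cauchy–Schwarz inequality and integration of this tail bound, the second term of (4.4) has second moment at most $Ch^{-2}n^{-4}$. Hence (4.4) is $o(\varepsilon_n)$ in $L^2$, as required.

On a tight subset of $\Sigma$, the bounds (4.1) and $\|g*w_h-g\|_2\le Ch^\beta$ give $\mathrm E\|g_{nh}-g\|_1\to0$ uniformly. So $P(E_n^c)\le e^{-n/C}$ uniformly. On $E_n$ we have $|r|\le C|\Phi_n-\Psi|^2$ everywhere, for any $\lambda$, and (4.3) again gives the result.

*Part 2.* We construct a density for which $\Phi_n$ winds around zero very many times, but only on one short interval of frequencies.

Since $c>1$, there is $\lambda_0\in(0,\lambda)$ such that $\tau=e^\lambda-e^{\lambda_0}$ lies in $(e^{-\lambda_0/2},1)$. Given $n$, choose $t_0\in\{\pi/|x|,2\pi/|x|\}$ with $|\cos t_0x-\cos(x/h)|\ge1$. Fix $0<\eta<1/(2|x|)$ and put $I=[t_0-\eta,t_0+\eta]$. Then $\cos sx-\cos(x/h)$ has no zero for $s\in I$.

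Let $b$ be an even Schwartz density with $\phi_b\ge0$ supported on $[-\eta,\eta]$. The density $f_0(y)=b(y)(1-\cos t_0y)$ has

$$\phi_{f_0}(t)=\phi_b(t)-\tfrac12\phi_b(t-t_0)-\tfrac12\phi_b(t+t_0).$$

Thus $\phi_{f_0}(t_0)=-1/2$ and $\phi_{f_0}\ge0$ on $[0,\infty)\setminus I$. By spreading out $b$ we can ensure that $f_0\in\Sigma$ for both values of $t_0$. Let $u$ be a smooth density supported on $[1,2]$. For all large $A$,

$$f=\lambda^{-1}\{\lambda_0f_0+(\lambda-\lambda_0)A^{-1}u(\cdot/A)\}\in\Sigma.$$

Separating the two kinds of jumps gives $Z_j=Z_j'+A\zeta_j$, where the law of $(Z_j',\zeta_j)$ does not depend on $A$. Let $\mathcal J=\{j:\zeta_j>0\}$, $m=|\mathcal J|$ and $\varrho(t)=c\phi_w(ht)/n$. Then

$$\Phi_n(t)=\Theta(t)+\varrho(t)\sum_{j\in\mathcal J}e^{itZ_j},\qquad\Theta(t)=1+\varrho(t)\sum_{j\notin\mathcal J}e^{itZ_j'}.$$

We have $cP(\zeta_1>0)=\tau$ and $c\mathrm E[e^{itZ_1'}1_{\{\zeta_1=0\}}]=e^{\lambda_0\phi_{f_0}(t)}-1$. Apply Hoeffding's inequality on a grid of mesh $1/n$ in $[0,n]$, and use $\mathrm E|Z_1'|<\infty$ between grid points. This shows that, in probability,

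$$\frac{cm}n\to\tau,\qquad\sup_{t\ge0}\big|\Theta(t)-1-\phi_w(ht)(e^{\lambda_0\phi_{f_0}(t)}-1)\big|\to0.$$

Hence there is an event of probability tending to one, determined by $\mathcal J$ and the $Z_j'$, on which $m\ge5$, $\varrho>0$ on $I$, and

$$|\Theta(t_0)|<m\varrho(t_0),\qquad\operatorname{Re}\Theta-m\varrho\ge(1-\tau)/2\ \text{ on }[0,\infty)\setminus I.\tag{4.5}$$

Now fix $n$, condition on $\mathcal J$ and the $Z_j'$ within this event, and let $A\to\infty$. Constants may depend on everything except $A$ and the $\zeta_j$. Off $I$, (4.5) keeps $\Phi_n$ in a compact subset of the open right half-plane. So $\operatorname{Log}\Phi_n(t)=O(1)+\int_{I\cap[0,t]}\Phi_n'/\Phi_n$ for $t\ge0$, and

$$f_{nh}(x)=O(1)+\frac1{\pi\lambda}\operatorname{Re}\int_I\frac{\Phi_n'(s)}{\Phi_n(s)}\int_s^{1/h}e^{-itx}\,dt\,ds.\tag{4.6}$$

We evaluate this by averaging over a torus, as in Weyl's work on mean motion [13]. The $\zeta_j$, $j\in\mathcal J$, are conditionally independent. Their density is a mixture of the $u^{*i}$ whose weights have finite mean, and $u^{*i}\le\|u\|_\infty1_{[i,2i]}$. Therefore the angles $(sZ_j)_{j\in\mathcal J}$ have a density on $\mathbb T^m$ that is bounded uniformly in $s\in I$ and $A\ge1$.

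Let $d\theta$ be normalized Haar measure. For every integrable $H$ on $I\times\mathbb T^m$,

$$\int_IH(s,(sZ_j)_{j\in\mathcal J})\,ds\to\int_I\int_{\mathbb T^m}H(s,\theta)\,d\theta\,ds\quad\text{in probability.}\tag{4.7}$$

Indeed, by the density bound it suffices to check this for a continuous function of $s$ times a character. For such $H$ it follows from the Riemann–Lebesgue lemma.

The function $|\Theta(s)+\varrho(s)\sum_je^{i\theta_j}|^{-1}$ is integrable on $I\times\mathbb T^m$, because the sum of unit vectors has a bounded planar density. Integrating first in $\theta_j$, the residue theorem gives

$$\int_{\mathbb T^m}\frac{\varrho(s)e^{i\theta_j}\,d\theta}{\Theta(s)+\varrho(s)\sum_{j'}e^{i\theta_{j'}}}=W(s),$$

where $W(s)$ is the Haar measure of $\{\theta:|\Theta(s)+\varrho(s)\sum_{j'\ne j}e^{i\theta_{j'}}|<\varrho(s)\}$. Sums of $m-1$ unit vectors fill the disc of radius $m-1$. Hence $W>0$ near $t_0$, by (4.5).

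Since $\Phi_n'(s)=iA\varrho(s)\sum_{j\in\mathcal J}\zeta_je^{isZ_j}+O(1)$, formulas (4.6) and (4.7) yield

$$\frac{f_{nh}(x)}A\to\frac{\sum_j\zeta_j}{\pi\lambda x}\int_IW(s)\{\cos sx-\cos(x/h)\}\,ds\quad\text{in probability.}$$

The limit is nonzero, so the conditional probability of $|f_{nh}(x)|>M_n$ tends to one. Thus $\sup_{f\in\Sigma}P(|\hat f_{nh}(x)|=M_n)$ is at least the probability of the conditioning event, which tends to one as $n\to\infty$. □

The next lemma combines the classical Wiener–Hopf splitting with the $L^2$ isometry between conjugate functions.

**Lemma 4.3.** *For all probability measures $F,H$ and all $h>0$,*

$$\lambda\|\phi_F-\phi_H\|_h\le\sqrt2\,e^{5\lambda}\|e^{\lambda\phi_F}-e^{\lambda\phi_H}\|_h.$$

**Proof.** Let $\mathcal A$ be the algebra of Fourier transforms of finite real signed measures on $[0,\infty)$. If $a=\phi_\nu\in\mathcal A$, then

$$a_0:=\int a\,d\rho_h=\int e^{-y/h}\nu(dy).$$

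The mean is therefore real and multiplicative on $\mathcal A$. In particular, $e^a\in\mathcal A$ has mean $e^{a_0}$. The same is true of the conjugate algebra $\bar{\mathcal A}$. For $a\in\mathcal A$ and $b\in\bar{\mathcal A}$, multiplicativity makes $a-a_0$ and $b-b_0$ orthogonal, so

$$\|a-b\|_h^2=\|a-a_0\|_h^2+\|b-b_0\|_h^2+(a_0-b_0)^2.\tag{4.8}$$

It also gives $\int(a-a_0)^2d\rho_h=0$, whence $\|a-a_0\|_h^2=2\|\operatorname{Re}a-a_0\|_h^2$. The same identity holds for $b$.

Split $\lambda(F-H)$ at zero to write $\lambda(\phi_F-\phi_H)=a-b$, with $a\in\mathcal A$, $b\in\bar{\mathcal A}$ and $|a|,|b|\le2\lambda$. Then

$$|\operatorname{Re}a-a_0|\le e^{2\lambda}\big||e^a|-e^{a_0}\big|\le e^{2\lambda}|e^a-e^{a_0}|,$$

and similarly for $b$. Also $|a_0-b_0|\le e^{2\lambda}|e^{a_0}-e^{b_0}|$. Applying (4.8) to $(a,b)$ and to $(e^a,e^b)$ gives $\|a-b\|_h^2\le2e^{4\lambda}\|e^a-e^b\|_h^2$. Finally,

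$$|e^a-e^b|=|e^{b-\lambda\phi_H}|\,|e^{\lambda\phi_F}-e^{\lambda\phi_H}|\le e^{3\lambda}|e^{\lambda\phi_F}-e^{\lambda\phi_H}|.\qquad\square$$

**Proof of Proposition 3.1.** Put $D=\|\phi_{\rm emp}-\phi_g\|_h$, so that $\mathrm E[D^4]\le Cn^{-2}$. Compare $\tilde F$ with the true jump law in (1.1). Lemma 4.3 then gives

$$\|\phi_{\tilde F}-\phi_f\|_h\le C(D+n^{-1/2}).\tag{4.9}$$

Let $u=\lambda(\phi_f-\phi_{\tilde F})$ and $z=(\Psi_n-\Psi)/\Psi$. The expression in braces in (1.2) equals

$$\phi_f+\lambda^{-1}\{z+(e^u-1-u)+z(e^u-1)\}.$$

Since $|u|\le2\lambda$, the last two summands are bounded by $C(|u|^2+|z|^2)$. Condition V implies $|\phi_v(ht)|\,dt\le Ch^{-1}\rho_h(dt)$. Therefore, for every sample,

$$\check f_{nh}(x)=f*v_h(x)+\frac1n\sum_{j=1}^n\kappa_j+R,\qquad|R|\le\frac Ch\Big(D^2+\frac1n\Big),\tag{4.10}$$

where $\kappa_j=K_h(x-Z_j)-\mathrm E[K_h(x-Z_j)]$. Both assertions follow from $\mathrm E[R^2]\le C(nh)^{-2}$. □

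**Proof of Proposition 3.2.** Put $\nu=\delta_0+cg=\sum_{j\ge0}\lambda^jf^{*j}/j!$. As $|\mu|\le\nu$, the Cauchy–Schwarz inequality gives $K_h^2\le Cv_h^2*\nu$. Together with $c\,\nu*g\le\sum_{j\ge1}(2\lambda)^jf^{*j}/j!$, this proves the upper bound in (3.1).

For the lower bound, $\mu*\nu=\delta_0$ implies

$$v_h(x-S_k)=\frac\lambda c\sum_{j\ge0}\frac{\lambda^j}{j!}\mathrm E[K_h(x-S_{j+k})\mid S_k].$$

Let $V_j=\operatorname{Var}[K_h(x-S_j)]$, so that $\sum_{j\ge1}q_jV_j\le\sigma_h^2$. Conditional expectation does not increase variance. Hence

$$\operatorname{Var}[v_h(x-S_k)]\le C\Big(\sum_{j\ge0}\frac{\lambda^j}{j!}V_{j+k}^{1/2}\Big)^2\le C\sigma_h^2\sum_{j\ge0}\frac{\lambda^{2j}}{(j!)^2q_{j+k}},$$

and the last series converges. The limit statement is Lemma 4.1 with $k_h=v_h*\mu$ and $\Gamma=g$. □

**Proof of Theorem 3.1.** We use Theorem 2.1 of Chen and Shao [3] in the following form. Let $W=\sum_jW_j$ have variance one, where $W_j$ is a centred function of $Z_j$. Let $\Delta$ be a function of the sample, and let $\Delta_j$ be a function of the sample without $Z_j$. Then

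$$\sup_z|P(W+\Delta\le z)-P(\xi\le z)|\le6.1\sum_j\mathrm E|W_j|^3+\mathrm E|W\Delta|+\sum_j\mathrm E|W_j(\Delta-\Delta_j)|.\tag{4.11}$$

Take $W_j=\kappa_j/(\sigma_h\sqrt n)$. Since $|K_h|\le C/h$, we have $|W_j|\le C/s_n$. Put $e_j(t)=e^{itZ_j}-\phi_g(t)$, so that $\|e_j\|_h\le2$. By (4.10), the normalized estimator lies between $W-\Delta$ and $W+\Delta$, where

$$\Delta=\frac C{s_n}\Big(1+\frac1n\Big\|\sum_je_j\Big\|_h^2\Big).$$

Define $\Delta_j$ by omitting $e_j$. Then $\mathrm E[\Delta^2]\le C/s_n^2$ and

$$|\Delta-\Delta_j|\le\frac C{ns_n}\Big(1+\Big\|\sum_{i\ne j}e_i\Big\|_h\Big),\qquad\mathrm E[(\Delta-\Delta_j)^2]\le\frac C{ns_n^2}.$$

Each of the three terms in (4.11) is thus at most $C/s_n$. Applying (4.11) to $\Delta$ and to $-\Delta$ proves the first assertion.

By Fourier inversion and (4.9), $\|\tilde K_h-K_h\|_\infty\le Ch^{-1}(D+n^{-1/2})$. If $\bar\sigma^2$ is the empirical variance of the $\kappa_j$, it follows that $\mathrm E|\hat\sigma_h-\bar\sigma|\le C/(h\sqrt n)$. Moreover,

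$$\mathrm E|\bar\sigma^2-\sigma_h^2|\le(\mathrm E[\kappa_1^4]/n)^{1/2}+\sigma_h^2/n\le C\sigma_h/(h\sqrt n).$$

These two bounds give the second assertion. □

**Proof of Corollary 3.1.** By continuity, $h\operatorname{Var}[v_h(x-Y_1)]\to f(x)\int v^2$. The convergence is uniform over $\mathcal H_U(\beta,L)$. So (3.1) gives $\sigma_h^2\ge1/(Ch)$ and $s_n\ge\sqrt{nh}/C$ for large $n$. On $\mathcal H_U(\beta,L)$ we also have $|f*v_h(x)-f(x)|\le Ch^\beta$, which is $o(\sigma_h/\sqrt n)$ when $nh^{2\beta+1}\to0$. The claims now follow from Theorem 3.1. □

**Proof of Theorem 3.2.** Let $h=n^{-1/(2\beta+\gamma)}$, with $n$ large.

*Upper bound.* If $j<k$, the event $|S_j-x|\le h$ forces one of $Y_1,\ldots,Y_j$ to lie outside $G$. There $f$ is uniformly bounded, so the event has probability at most $Ch$.

For $j\ge k$, put $p_0=\min\{p,k/(k-1)\}$. By interpolation, $\|f\|_{p_0}\le Q$. Young's inequality gives $\|f^{*j}\|_r\le Q^k$, where $1-1/r=k(1-1/p_0)=2-\gamma$. Hence $P(|S_j-x|\le h)\le Q^k(2h)^{2-\gamma}$.

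By (3.1), $\sigma_h^2\le Ch^{-\gamma}$. Proposition 3.1 now bounds the risk by

$$C\{h^{2\beta}+(nh^\gamma)^{-1}+(nh)^{-2}\}\le Cn^{-2\beta/(2\beta+\gamma)}.$$

*Lower bound.* Choose $y_1,\ldots,y_k\in G$ with sum $x$. Let $b$ be a normal density with variance so large that its Hölder constant is at most $L/2$, $\|b\|_\infty\le1/4$ and, if $p>1$, $\|b\|_p\le1/4$. Let $u$ be the uniform density on $[-1,1]$, and put

$$m=\frac{h^{1-1/p}}{4k},\qquad f_0=(1-km)b+m\sum_{i=1}^ku_h(\cdot-y_i).$$

The $k$ peaks lie in $G$, and each has $L^p$ norm at most $1/(4k)$. Take $\psi$ from (4.2) with Hölder constant at most $L/2$. For small $h$ we have $|\psi|\le f_0$, and both $f_0$ and $f_0+\psi$ belong to $\mathcal F$.

On the support of $\psi$,

$$f_0\ge1/C,\qquad f_0^{*k}\ge m^k(u^{*k})_h(\cdot-x)\ge h^{k(1-1/p)-1}/C.$$

Consequently,

$$\min\Big\{\int\frac{\psi^2}{f_0},\int\frac{\psi^2}{f_0^{*k}}\Big\}\le C\min\{h^{2\beta+1},h^{2\beta+2-k(1-1/p)}\}=Ch^{2\beta+\gamma}=\frac Cn.$$

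By Lemma 4.2, the minimax risk is at least $h^{2\beta}/C$. □
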